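# On the critical current between a disk of one superconductor and a surrounding film of different symmetry

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

The critical current of a circular Josephson junction whose coupling changes sign along the perimeter is determined at strong coupling, in the thin-film model introduced by Millis for a d-wave disk. An exact sum rule, valid at every coupling, shows that the critical current per unit length tends to zero, and not to the value $2I_J/\pi$ previously obtained. A matching lower bound is constructed by a Bäcklund transformation. For a coupling $I_J\sin M\theta$, radius $a$ and stiffness $\rho$, the total critical current is asymptotically $4\sqrt{\pi M\rho I_Ja}$. For a general smooth coupling it is fixed, with an exact coefficient, by the smallest slope of the coupling at its zeros.

---

This note concerns the largest supercurrent that can leave a superconducting disk A through its rim, when the surrounding film B has a different pairing symmetry or crystal orientation. The Josephson coupling per unit length, $I_Jg(\theta)$, then changes sign around the rim. I call its zeros nodes. The simplest forms are $g=\sin2\theta$ for a d-wave disk in an s-wave film, and $g=\sin4\theta$ for two d-wave films misoriented by $45^\circ$.

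Millis [1] introduced the model in response to an experiment of Chaudhari and Lin [2]. He showed that the critical current does not vanish even though $g$ averages to zero. For $g=\sin M\theta$ he also concluded that at strong coupling the critical current per unit length is $2I_J/\pi$, the average of $I_J|g|$. The second conclusion is incorrect. The current arriving near a node must be diverted along the interface, and a static phase pattern can divert only a limited amount. I shall prove that at strong coupling the critical current per unit length is

$$
I_c\simeq\min_{\rm nodes}\left(\frac{4\rho I_J}{\pi}\left|\frac{dg}{d\ell}\right|\right)^{1/2}, \tag{1}
$$

where $\ell$ is arc length and $\rho$ is the series stiffness of the two films.

Later work on sign-changing couplings has mostly used the local sine-Gordon equation. It covers rapidly alternating couplings [3], the depinning of a half vortex from an abrupt sign change, for which the threshold is known exactly [4], and inclusions in a chiral superconductor [5]. The nonlocal equation that governs Millis's model has explicit solutions when the coupling is constant [6,7]. I know of no earlier determination of its threshold when the coupling passes smoothly through zero. The closest analogue is Rice's criterion for the emission of a dislocation from a crack tip [8], which rests on a conservation law of the kind used below.

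I first define the model and state the results precisely. I then derive the sum rule and the upper bounds, and construct states that attain them asymptotically. Finally I consider other shapes, magnetic screening and the relation to experiment.

Suppose, as in the first part of ref. 1, that magnetic fields are negligible and that a current $2\pi aI_0$ is fed symmetrically into the center of the disk. The sheet currents are $-\rho_{A,B}\nabla\phi^{A,B}$. Each phase is a multiple of $\ln r$ plus a bounded harmonic function. Define the operator $\Lambda$ by $\Lambda e^{in\theta}=|n|e^{in\theta}$. Conservation of current at each point of the rim requires

$$
I_0-\frac{\rho_A}{a}\Lambda\phi^A=I_0+\frac{\rho_B}{a}\Lambda\phi^B=I_Jg\sin(\phi^A-\phi^B).
$$

The $2\pi$-periodic phase difference $\phi=\phi^A-\phi^B$ therefore obeys

$$
\Lambda\phi+\kappa g\sin\phi=J,\qquad
\kappa=\frac{I_Ja}{\rho},\quad J=\frac{I_0a}{\rho},\quad
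\rho=\frac{\rho_A\rho_B}{\rho_A+\rho_B}. \tag{2}
$$

Up to a numerical factor, $\kappa$ is the parameter $\bar I$ of ref. 1. I take $g$ to be infinitely differentiable. Bounded solutions are then smooth, because inverting $\Lambda$ gains one derivative in $L^2$.

Let $J_c$ be the supremum of the $J$ for which (2) has a solution, so that $I_c/I_J=J_c/\kappa$. A solution is called stable if

$$
Q(\xi)=(\xi,\Lambda\xi)+\kappa\int g\cos\phi\;\xi^2\ge0
$$

for all real $\xi$. Here $(u,v)=\int uv$, and unmarked integrals run over one period. Primes on functions denote $d/d\theta$. The letter $C$ denotes constants that may depend on $g$ but not on the coupling strength or the solution.

There are three results. For $g=\sin M\theta$ and every $\kappa>0$,

$$
\sqrt{4M\kappa/\pi}-C\;\le\;J_c\;\le\;\sqrt{4M\kappa/\pi}. \tag{3}
$$

For any smooth $g$ with a finite, nonempty set of zeros $\theta_j$,

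$$
\lim_{\kappa\to\infty}\frac{J_c^2}{\kappa}=\frac{4\gamma}{\pi},
\qquad \gamma=\min_j|g'(\theta_j)|. \tag{4}
$$

This is the precise form of (1). It does not require $g$ to average to zero. Lastly, for the same class of $g$, every stable solution satisfies at each node

$$
J^2+\phi'(\theta_j)^2=\frac{4\kappa}{\pi}|g'(\theta_j)|+o(\kappa), \tag{5}
$$

with an error that is uniform over all stable solutions and all $J$.

Two standard properties of $\Lambda$ will be needed. First,

$$
\Lambda u(\theta)={\rm p.v.}\!\int K(\theta-\vartheta)\,[u(\theta)-u(\vartheta)]\,d\vartheta,
\qquad K(t)=\frac1{4\pi\sin^2(t/2)}\ge\frac1{4\pi}. \tag{6}
$$

Second, for $c>0$ the operator $(\Lambda+c)^{-1}=\int_0^\infty e^{-ct}e^{-t\Lambda}dt$ is a superposition of Poisson kernels. Its kernel is therefore positive, even and decreasing on $(0,\pi)$, with total weight $1/c$.

These give an existence criterion, by the method of monotone iteration [9]. *If $J>0$ and some smooth periodic $\psi$ satisfies*

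$$
\Lambda\psi+\kappa g\sin\psi\ge J\quad\text{for all }\theta, \tag{7}
$$

*then (2) has a stable solution.*

To see this, take $c>\kappa\max|g|$ and iterate the order-preserving map $u\mapsto(\Lambda+c)^{-1}(cu-\kappa g\sin u+J)$, starting from a constant $2\pi m\le\psi$ with $m$ an integer. The first step adds $J/c$, so the iterates increase. They stay below every function that satisfies (7) and lies above $2\pi m$. They therefore converge to a solution $\phi\ge2\pi m+J/c$ which lies below all such functions.

By (6), the lowest eigenfunction $\eta$ of $\Lambda+\kappa g\cos\phi$ may be taken strictly positive. If its eigenvalue were negative, $\phi-\epsilon\eta$ would satisfy (7) and lie above $2\pi m$ for small $\epsilon>0$. This contradicts the minimality of $\phi$, so $\phi$ is stable.

A solution at one current satisfies (7) at every smaller current. Hence stable states exist for all $0<J<J_c$, and restricting the definition of $J_c$ to stable states would not change it.

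I now derive the sum rule. Let $\phi$ solve (2), and write $\phi={\rm Re}\,f(e^{i\theta})$ with $f$ holomorphic in the unit disk. On the unit circle $z\,df/dz=\Lambda\phi-i\phi'$. The holomorphic function $G=J-z\,df/dz$ thus has $G(0)=J$, and on the circle

$$
G=\kappa g\sin\phi+i\phi',\qquad {\rm Im}\,G^2=-2\kappa g\,(\cos\phi)'. \tag{8}
$$

Hilbert's formula for the holomorphic function $G^2$ reads

$$
{\rm Re}\,G^2(e^{i\theta_j})=J^2+\frac1{2\pi}\,{\rm p.v.}\!\int\cot\frac{\theta-\theta_j}{2}\;{\rm Im}\,G^2\,d\theta .
$$

At a node the left side is $-\phi'(\theta_j)^2$, and the pole of the cotangent is cancelled by the zero of $g$. Integration by parts gives

$$
J^2+\phi'(\theta_j)^2=-\frac\kappa\pi\int h_j'\cos\phi,\qquad
h_j(\theta)=g(\theta)\cot\frac{\theta-\theta_j}2 . \tag{9}
$$

This holds for every solution, stable or not, at every $\kappa$. Since $h_j$ is smooth and periodic, it implies $J^2\le C\kappa$.

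For $g=\sin M\theta$ the average of the cotangents over the $2M$ nodes is $\cot M\theta$, so the average of the $h_j$ is $\cos M\theta$. Therefore

$$
J^2+\frac1{2M}\sum_j\phi'(\theta_j)^2=\frac{M\kappa}\pi\int\sin M\theta\,\cos\phi\;\le\;\frac{4M\kappa}\pi. \tag{10}
$$

This is the upper bound in (3). It excludes $I_c=2I_J/\pi$ as soon as $\kappa>\pi M$.

For general $g$ the right side of (9) must be evaluated, and for this I show that $\cos\phi\to{\rm sgn}\,g$ in stable states. The first step bounds the total variation $T=\int|\phi'|$, adapting an idea from the theory of stable nonlocal interfaces [10].

Put $p=\phi'$ and $p_\pm=\max(\pm p,0)$. Differentiating (2), multiplying by $p$ and integrating gives

$$
Q(p)=-\kappa\int g'\sin\phi\;\phi'=-\kappa\int g''\cos\phi\le C\kappa .
$$

Periodicity gives $\int p_\pm=T/2$. By stability and (6),

$$
0\le Q(|p|)=Q(p)-4\iint K(\theta-\vartheta)\,p_+(\theta)\,p_-(\vartheta)\le C\kappa-\frac{T^2}{4\pi}.
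$$

Hence $T\le C\sqrt\kappa$. Equation (2) also gives $\int\phi'^2=\int(\Lambda\phi)^2\le C\kappa^2$.

Take $\kappa\ge2$, and let $F$ be either $g\sin\phi$ or $\xi=\max(-g\cos\phi,0)$. Then $|F|\le C$, $\int|F'|\le C\sqrt\kappa$ and $\int F'^2\le C\kappa^2$. Let $\tilde F$ be $F$ or $\phi$, and write $\Delta_tF=F(\theta+t)-F(\theta)$. The preceding bounds imply

$$
\int|\Delta_tF|\,|\Delta_t\tilde F|\,d\theta\le C\min(\sqrt\kappa\,|t|,\ \kappa^2t^2).
$$

Multiply by $K(t)/2$ and integrate over $|t|<\pi$, splitting the range at $|t|=\kappa^{-3/2}$. The result is $|(F,\Lambda\tilde F)|\le C\sqrt\kappa\ln\kappa$.

Now multiply (2) by $g\sin\phi$ and integrate, using $\kappa\int g\sin\phi=2\pi J$. Use also $Q(\xi)\ge0$. These two relations give

$$
\begin{aligned}
\kappa\int g^2\sin^2\phi&=\frac{2\pi J^2}{\kappa}-(g\sin\phi,\Lambda\phi)\le C\sqrt\kappa\ln\kappa,\\
\kappa\int\xi^3&\le(\xi,\Lambda\xi)\le C\sqrt\kappa\ln\kappa .
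\end{aligned} \tag{11}
$$

Thus, outside any fixed neighborhood of the nodes, $\sin\phi$ and the negative part of $g\cos\phi$ both tend to zero in measure. It follows that $\int|\cos\phi-{\rm sgn}\,g|\to0$, uniformly over stable solutions.

The function $h_j$ equals $2g'(\theta_j)$ at $\theta_j$ and vanishes at every other node. Integrating from node to node gives $\int h_j'\,{\rm sgn}\,g=-4|g'(\theta_j)|$. Substitution in (9) proves (5). Because stable states exist for all $0<J<J_c$, it also proves $\limsup J_c^2/\kappa\le4\gamma/\pi$. This completes the proof of (4) when $\gamma=0$.

I turn to the lower bound. Equation (5) suggests looking for a profile whose derivative vanishes at the node. Toland [7] related the constant-coupling equation to the stationary Benjamin-Ono equation. I extend his correspondence to the coupling

$$
w=\mu s,\qquad s=\sin\theta,
$$

and to nonzero current. I take $\mu\ge121$. The construction starts from an odd periodic solution of an auxiliary equation which contains no current:

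$$
\Lambda b=\tfrac12w\,(1-b^2). \tag{12}
$$

To solve (12), set $k=\sqrt{\mu/6}$ and

$$
b_0=\frac{ks}{\sqrt{1+k^2s^2}}=\frac{2k}\pi\int_0^{\pi/2}\frac{s\,d\alpha}{1+k^2s^2\sin^2\alpha}.
$$

For $q=2r/(1-r^2)$ with $0<r<1$, the function $\arctan(qs)$ is the boundary value of ${\rm Im}\ln[(1+rz)/(1-rz)]$. Hence $\Lambda\arctan(qs)=q\sqrt{1+q^2}\,s/(1+q^2s^2)$. Differentiating with respect to $q$ gives, for $s\ge0$,

$$
\Lambda\frac s{1+q^2s^2}=\frac{s\,(1+2q^2-q^2s^2)}{\sqrt{1+q^2}\,(1+q^2s^2)^2}\le\frac{s\,(1+2q)}{(1+q^2s^2)^2}.
$$

Put $q=k\sin\alpha$ and integrate over $\alpha$. Since $k\ge1$ and $2\alpha/\pi\le\sin\alpha\le\alpha$,

$$
\int_0^{\pi/2}\!\frac{d\alpha}{(1+q^2s^2)^2}\le\frac{\pi}{2\sqrt{1+k^2s^2}}\le\frac{\pi k/\sqrt2}{1+k^2s^2},
\qquad
\int_0^{\pi/2}\!\frac{\sin\alpha\,d\alpha}{(1+q^2s^2)^2}\le\frac{\pi^2/8}{1+k^2s^2}.
$$

Because $\sqrt2+\pi/2<3$, it follows that on $(0,\pi)$

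$$
\Lambda b_0\le\frac{3k^2s}{1+k^2s^2}=\tfrac12w\,(1-b_0^2).
$$

Now iterate $b\mapsto(\Lambda+\mu)^{-1}[\mu b+w(1-b^2)/2]$ on odd functions, starting from $b_0$. For $0\le\theta\le\pi$ and $0\le b\le1$ the bracket increases with $b$ and lies between $0$ and $\mu$. The kernel of $(\Lambda+\mu)^{-1}$ is even and decreasing, so it preserves the positivity of odd functions on $(0,\pi)$. On that interval the iterates therefore increase and remain at most 1. Their limit is a smooth odd solution of (12), with

$$
wb\ge0,\qquad 0\le1-|b|\le1-b^2\le\frac1{1+k^2s^2}\le\frac6{\mu s^2}. \tag{13}
$$

Let $\beta=\pi^{-1}\int b\sin\theta$. Since $|s|/(1+k^2s^2)\le1/(2k)$, eq. (13) gives $4/\pi-1/k\le\beta\le4/\pi$. Thus $\mu\beta>1$, and

$$
J_\mu\equiv\sqrt{\mu\beta-1}=\sqrt{4\mu/\pi}+O(1). \tag{14}
$$

I claim that there is a smooth real function $P$, with $P(\theta+2\pi)=P(\theta)+2\pi$, which satisfies both

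$$
P'=w\,(b-\cos P) \tag{15a}
$$

and

$$
\Lambda(P-\theta)+w\sin P=J_\mu . \tag{15b}
$$

Equation (15a) is the Bäcklund transformation. Equation (15b) says that $P$ is an exact current-carrying state with one unit of phase winding. The winding will be removed later.

To prove the claim, let $V$ be holomorphic in the disk, with $V(0)=0$ and ${\rm Re}\,V=b$ on the circle. It is smooth up to the boundary, and $V=-i\beta z+O(z^2)$. Consider the linear system

$$
z\frac d{dz}\begin{pmatrix}y_1\\y_2\end{pmatrix}
=\begin{pmatrix}-1&dV/dz\\ i\mu(z^2-1)/4&0\end{pmatrix}
\begin{pmatrix}y_1\\y_2\end{pmatrix}. \tag{16}
$$

Its only singularity in the disk is a regular singular point at $z=0$. The exponents there satisfy $\nu^2+\nu+\mu\beta/4=0$, so $\nu_\pm=(-1\pm iJ_\mu)/2$. They do not differ by an integer. By Frobenius' theorem there is a basis of solutions, each equal to $z^{\nu_\pm}$ times a vector holomorphic in the disk. These solutions extend smoothly to the circle because the coefficients do. One circuit of the origin multiplies them by $-e^{\mp\pi J_\mu}$.

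For any nonzero solution put $H=zy_1/y_2$. With $w=\mu(z-z^{-1})/(2i)$, eq. (16) gives

$$
z\frac{dH}{dz}=z\frac{dV}{dz}+\frac w2H^2,\qquad iwH=-\frac{2iz}{y_2}\frac{dy_2}{dz}. \tag{17}
$$

On the circle, (12) gives $V'=b'+i\Lambda b=b'+iw(1-b^2)/2$. The function $W=b-H$, with values on the Riemann sphere, therefore obeys

$$
W'=iw\left[bW-\tfrac12(1+W^2)\right]. \tag{18}
$$

For $W=e^{iP}$ this is the real equation (15a), so the flow of (18) preserves the circle $|W|=1$.

The map of this flow over one period is a Möbius transformation conjugate to multiplication by $e^{2\pi J_\mu}$. Its two fixed points come from the two Frobenius solutions. One is attracting and the other repelling. Each is therefore a limit of forward or backward iterates of a point on $|W|=1$, and so lies on that circle.

Choose the solution $y=z^{\nu_+}(Y_1,Y_2)$. Then $W=e^{iP}$ is periodic, $P$ is a real solution of (15a), and $Y_2$ has no zero on $|z|=1$. Define

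$$
G=iwH=J_\mu+i-\frac{2iz}{Y_2}\frac{dY_2}{dz}.
$$

On the circle, $G=iw(b-e^{iP})=w\sin P+iP'$.

It remains to exclude poles of $G$, which would be vortices inside the films. If $Y_2$ has $N$ zeros in the disk, the argument principle shows that the mean of $G$ over the circle is $J_\mu+i(1-2N)$. So $P$ changes by $2\pi(1-2N)$ in each period. But $wb\ge0$ implies $P'\ge-w\cos P$. Comparison with the constant solutions $\pi/2+m\pi$ of $P'=-w\cos P$ shows that $P$ is bounded below as $\theta\to+\infty$. Hence $N=0$.

Thus $G-i$ is holomorphic, equals $J_\mu$ at the origin, and has imaginary part $(P-\theta)'$ on the circle. As in the derivation of (8), its real part is then $J_\mu-\Lambda(P-\theta)$. This proves (15b).

I next show that $P$ is close to a step function. Let $S_0=-\pi$ on $(-\pi,0)$ and $S_0=0$ on $(0,\pi)$. After adding a multiple of $2\pi$ to $P$,

$$
0\le P-S_0\le\min\left(\frac{3\pi}2,\ \frac{16}{\sqrt\mu\,|\sin\theta|}\right),\qquad |P'|\le C\sqrt\mu . \tag{19}
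$$

To prove this, take any solution $\tilde P$ of (15a) with $0\le\tilde P(0)\le\pi/2$ and follow it backwards. For $0\le t\le\pi$, the function $R(t)=\tilde P(-t)+\pi$ starts in $[\pi,3\pi/2]$ and satisfies

$$
\frac{dR}{dt}=\mu\sin t\,[\cos R-b(t)].
$$

Since $0\le b(t)\le1$, it cannot cross $0$ downwards, nor $\pi/2$ or $3\pi/2$ upwards. On $[0,3\pi/2]$ one has $1-\cos R\ge R^2/23$, so by (13)

$$
\frac{dR}{dt}\le\frac6{\sin t}-\frac{\mu\sin t}{23}R^2 .
$$

Compare $R$ with $U=16/(\sqrt\mu\sin t)$, which is infinite at $t=0$. At a first point of contact one would have $U\le3\pi/2$ and

$$
\frac{dR}{dt}\le\frac{6-256/23}{\sin t}<-\frac{3\pi/2}{\sin t}\le\frac{dU}{dt},
$$

which is impossible. Hence $R<U$. In particular $R(\pi/2)<\pi/2$, and therefore $R(\pi)\in[0,\pi/2]$.

The same argument applies on the next half period to $\tilde P(-\pi-t)+2\pi$, with $b(\pi-t)$ in place of $b(t)$. The backward period map thus sends the arc $[0,\pi/2]$ into itself, modulo $2\pi$. That arc must contain the fixed point which attracts backwards. This fixed point is $P(0)$, because the forward multiplier of $P$ is $\exp\int w\sin P=e^{2\pi J_\mu}>1$.

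The first bound in (19) therefore holds for $P$. Together with (13) it gives $|b-\cos P|\le\min(2,\,134/(\mu s^2))$. The second bound then follows from (15a).

I now assemble these profiles into a periodic function satisfying (7), for any smooth $g$ with $\gamma>0$. Near the node $\theta_j$ put

$$
x_j=(\theta-\theta_j)\,{\rm sgn}\,g'(\theta_j),\qquad \mu_j=\kappa|g'(\theta_j)|,
$$

so that $\kappa g=\mu_j\sin x_j+O(\kappa x_j^2)$. Take $\kappa$ large, and let $P_j=P(x_j)$ be the profile with $\mu=\mu_j$.

Fix $\delta<\pi/4$ so that the arcs $|x_j|\le2\delta$ are disjoint. Choose smooth cutoffs $0\le\chi_j\le1$, supported on these arcs and equal to 1 for $|x_j|\le\delta$. Let $S=0$ where $g>0$ and $S=-\pi$ where $g<0$, and set

$$
\psi_0=\Big(1-\sum_j\chi_j\Big)S+\sum_j\chi_jP_j .
$$

This function is smooth and periodic. By (19), $|g|\,|\psi_0-S|\le C/\sqrt\kappa$, and so

$$
|g\sin\psi_0|\le\frac C{\sqrt\kappa},\qquad g\cos\psi_0\ge|g|-\frac C{\sqrt\kappa}. \tag{20}
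$$

The periodic functions $u_j=P_j-x_j$ satisfy $|u_j|\le C$ and $|u_j'|+|\Lambda u_j|\le C\sqrt\kappa$, by (15b) and (19). The difference $\psi_0-\sum_j\chi_ju_j$ is smooth and independent of $\kappa$. From (6),

$$
\Lambda(\chi u)=\chi\Lambda u+u\Lambda\chi-\int K(\theta-\vartheta)\,[\chi(\theta)-\chi(\vartheta)]\,[u(\theta)-u(\vartheta)]\,d\vartheta ,
$$

and the integral is bounded by $C\max|u'|$. Hence $|\Lambda\psi_0|\le C\sqrt\kappa$ everywhere.

Near a node there is a sharper estimate. The difference $\psi_0-u_j$ is uniformly bounded, and equals $x_j$ for $|x_j|\le\delta$. By (6), $|\Lambda(\psi_0-u_j)|\le C$ for $|x_j|\le\delta/2$. In that region (15b) and (19) give

$$
\Lambda\psi_0+\kappa g\sin\psi_0=J_{\mu_j}+O(1)+O(\sqrt\kappa\,|x_j|).
$$

There $|x_j|\le C|g|$, and by (14) $J_{\mu_j}\ge J_*-C$, where $J_*=\sqrt{4\gamma\kappa/\pi}$. Outside these regions $|g|$ is bounded away from zero, while $\Lambda\psi_0$, $\kappa g\sin\psi_0$ and $J_*$ are all $O(\sqrt\kappa)$. Consequently, for some constant $C_1$,

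$$
\Lambda\psi_0+\kappa g\sin\psi_0\ge J_*-C_1-C_1\sqrt\kappa\,|g|\quad\text{for all }\theta. \tag{21}
$$

A constant shift of phase removes the last term. Put $\psi=\psi_0+\epsilon$ with $\epsilon=2C_1/\sqrt\kappa$. Then $\Lambda\psi=\Lambda\psi_0$, and for large $\kappa$ eq. (20) gives

$$
\kappa g\,(\sin\psi-\sin\psi_0)\ge\kappa|g|\sin\epsilon-C\sqrt\kappa\,(\epsilon+\epsilon^2)\ge C_1\sqrt\kappa\,|g|-C .
$$

Thus $\psi$ satisfies (7) with $J=J_*-C$, and

$$
J_c\ge\sqrt{4\gamma\kappa/\pi}-C. \tag{22}
$$

Since $\phi=0$ solves (2) at $J=0$, enlarging $C$ makes (22) valid for all $\kappa$. This completes the proofs of (3) and (4). For $g=\sin M\theta$ the total critical current is

$$
2\pi\rho J_c=4\sqrt{\pi M\rho I_Ja}+O(\rho). \tag{23}
$$

The result extends to other shapes if the surrounding film is stiff enough for its phase to be taken constant, so that $\rho=\rho_A$. Let A be any smooth simply connected island, fed at any interior point. Map the unit disk conformally onto A, sending the origin to that point. On the rim $d\ell/d\theta=1/(2\pi\omega)$, where $\omega(\ell)$ is the density of harmonic measure seen from the feed point.

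Equation (2) then holds with $\kappa g$ replaced by $I_Jg/(2\pi\rho\omega)$, and with $2\pi\rho J$ equal to the total current. If the nodes are simple, (4) gives for large $I_J$

$$
I_{\rm total}\simeq\min_j\frac1{\omega(\ell_j)}\left(\frac{4\rho I_J}{\pi}\left|\frac{dg}{d\ell}(\ell_j)\right|\right)^{1/2}. \tag{24}
$$

Static states cease to exist when the current density $\omega I_{\rm total}$, which would cross a perfectly transparent rim, first reaches the local threshold of eq. (1) at one of the nodes.

I now consider magnetic screening. When the penetration depth is the shortest length, the junction is described by the local equation

$$
-\phi''+\kappa g\sin\phi=J,
$$

where now $\kappa=a^2/\lambda_J^2$, $J=\kappa I_0/I_J$, and $\lambda_J$ is the Josephson length corresponding to $I_J$. In this limit I prove only an upper bound, which shows that $I_c/I_J$ still tends to zero for a large disk.

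Let $\Gamma=\kappa\max|g'|$ and $v=-\phi'$. Put a node at $\theta=0$, and orient the circle so that $v(0)\ge0$. For $\theta\ge0$ one has $v'\ge J-\Gamma\theta$. Multiplying the equation by $v$ and integrating the coupling term by parts gives

$$
\tfrac12v^2\ge Z(\theta)\equiv J\int_0^\theta v-2\Gamma\theta .
$$

Suppose $J^3\ge8\Gamma^2$. At $\theta=J/\Gamma$ one has $v>0$ and $Z\ge J^4/(3\Gamma^2)-2J\ge2J/3$. As long as $Z\ge2J/3$, continuity keeps $v\ge\sqrt{4J/3}$, so $Z'=Jv-2\Gamma>0$. Hence $v$ stays positive for all larger $\theta$, contradicting the periodicity of $\phi$. Therefore

$$
I_c\le2I_J\left(\frac{\lambda_J\max|g'|}{a}\right)^{2/3}. \tag{25}
$$

These results do not apply to the hexagon of ref. 2, whose coupling is not smooth. They do suggest an experiment on thin disks of different radii, each small compared with the effective penetration depth and with a rim smooth on the scale $a/\sqrt\kappa$.

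If $g$ is positive everywhere, the constant $\psi=\pi/2$ in (7) gives $I_c\ge I_J\min g$, so the total critical current grows linearly with $a$. If a smooth $g$ touches zero without changing sign, (4) shows that it grows more slowly than $\sqrt a$. Within the model, growth proportional to $\sqrt a$ is thus a signature of sign changes.

Equation (5) gives a second test, with no adjustable parameter. The sheet current along the rim has magnitude $\rho|\phi'|/a$. At zero bias and strong coupling, this spontaneous current at the weakest node is asymptotically equal to $I_c$.

Several questions remain open. The crossover between (1) and (25) at finite penetration depth has not been treated. Neither has a noncircular island when both films have finite stiffness. It would also be useful to know how (1) changes as a node sharpens into the abrupt sign change of a faceted boundary.
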